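\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\sect}[1]{\vspace{.3in}\noindent{\bf #1}\par\nopagebreak\vspace{.15in}}

\title{Complete real K\"ahler submanifolds:\\ cylinder theorems without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Florit and Zheng proved that a complete, analytic, non-minimal real K\"ahler submanifold of codimension two is a cylinder over a K\"ahler surface in $\R^6$, and they expected analyticity to be unnecessary. We confirm this by proving a sharp cylinder theorem for smooth submanifolds of every codimension. The key fact is that a complete real K\"ahler submanifold which is a complex cylinder on an open subset is one globally. This also settles a conjecture stated by Yan and Zheng, and gives a K\"ahler version of Hartman's theorem that needs only a bound on the scalar curvature.
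\end{abstract}

\sect{\S 1. Introduction}

A smooth isometric immersion $f\colon M^{2n}\to\R^{2n+p}$ of a connected K\"ahler manifold of complex dimension $n$ is called a {\em real K\"ahler submanifold}. We say that $f$ is a {\em $\C^k$-cylinder} on an open set $\U\subset M$ if $\U=N\times\C^k$ as K\"ahler manifolds and $f|_\U=g\times id$ for some orthogonal splitting $\R^{2n+p}=\R^{2n+p-2k}\times\C^k$. Here $N$ need not be complete. When $\U=M$ we omit the reference to $\U$.

In low codimension, complete real K\"ahler submanifolds tend to be cylinders. Florit and Zheng showed in \cite{fz1} that for $p=1$ they are all $\C^{n-1}$-cylinders. For $p=2$ and $n\geq3$, the minimal ones are holomorphic, complex ruled, or $\C^{n-2}$-cylinders by Dajczer and Rodr\'\i guez \cite{dr}, and the ruled ones were described by Dajczer and Gromoll \cite{dg}. The non-minimal ones are $\C^{n-2}$-cylinders by Theorem 1 of Florit and Zheng \cite{fz2}, provided that $f$ is {\em real analytic}. The authors believed that this hypothesis could be dropped, and our first result is that it can.

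\begin{theorem}\label{cod2}
Let $f\colon M^{2n}\to\R^{2n+2}$, $n\geq2$, be a smooth complete real K\"ahler submanifold whose mean curvature is nonzero at some point. Then $M^{2n}=N^4\times\C^{n-2}$ and $f=g\times id$, where $g\colon N^4\to\R^6$ is a complete real K\"ahler submanifold.
\end{theorem}

This is the case $p=2$ of a statement valid in every codimension. Let $\alpha$ be the second fundamental form of $f$ and $J$ the complex structure of $M$. The integer
$$h(x)=\dim\operatorname{span}\{\alpha(X,Y)+\alpha(JX,JY):X,Y\in T_xM\}$$
lies between $0$ and $p$, and it vanishes exactly where the mean curvature does.

\begin{theorem}\label{codp}
Let $f\colon M^{2n}\to\R^{2n+p}$, $n\geq p\geq1$, be a smooth complete real K\"ahler submanifold. If $h(x)\geq p-1$ at one point $x$, then $M^{2n}=N^{2p}\times\C^{n-p}$ and $f=g\times id$, where $g\colon N^{2p}\to\R^{3p}$ is a complete real K\"ahler submanifold.
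\end{theorem}

Neither the bound $p-1$ nor the dimension $2p$ can be lowered; see Remark \ref{sharp}. For $p=1$ the hypothesis is void, and we get a new proof of the theorem in \cite{fz1}. For analytic $f$, Theorem \ref{codp} follows from Corollary 9 of \cite{fz2}.

The difficulty in the smooth case is that the usual methods split $f$ only on an open subset. One then has to exclude that such a piece is glued to pieces of another kind, or to cylinders with other rulings. Yan and Zheng discuss this problem in the introduction of \cite{yz}, where they report that such gluing is believed to be impossible for real K\"ahler submanifolds but that no proof is known. Our main tool solves the problem, with no assumption on the codimension or the curvature.

\begin{theorem}\label{glue}
If a smooth complete real K\"ahler submanifold is a $\C^k$-cylinder on some nonempty open subset, then it is a $\C^k$-cylinder.
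\end{theorem}

There are further consequences. Let $\Delta_x=\{X\in T_xM:\alpha(X,\cdot)=0\}$ be the relative nullity and $D_x=\Delta_x\cap J\Delta_x$ the {\em complex relative nullity}. Put $r(x)=n-\dim_\C D_x$, and call $r=\max_M r(x)$ the {\em rank} of $f$.

\begin{theorem}\label{rank}
A smooth complete real K\"ahler submanifold of rank $r$, in any codimension, is a $\C^{n-r}$-cylinder in each of the following cases:
\begin{itemize}
\item[$(a)$] $r\leq1$;
\item[$(b)$] the scalar curvature satisfies $\liminf_{\rho\to\infty}\scal/\rho^2\geq0$, where $\rho$ is the distance in $M$ to a fixed point.
\end{itemize}
\end{theorem}

Part $(a)$ is stated as a conjecture in \cite{yz}, where $p=1$ is given as the only known smooth case. Part $(b)$ should be compared with Hartman's theorem \cite{h}, which splits off the relative nullity when the Ricci curvature is nonnegative, and with its extension in \cite{gf} to Ricci curvature with controlled decay. Here the scalar curvature may even tend to $-\infty$, and the quadratic threshold is optimal (Remark \ref{quad}). For analytic $f$, both parts follow easily from Corollary 8 of \cite{fz2}. We also obtain a global form of the nullity estimate of Florit, Hui and Zheng \cite{fhz}.

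\begin{cor}\label{hol}
A smooth complete real K\"ahler submanifold $f\colon M^{2n}\to\R^{2n+p}$, $n\geq p$, with nonnegative holomorphic sectional curvature is a $\C^{n-p}$-cylinder.
\end{cor}

Theorem \ref{glue} is proved in \S2 by an integral estimate, which needs no information about $f$ outside the given open set. In \S3 we find open sets to which it applies, following the approach of \cite{fz2}. The examples are in \S4. One of them shows that in Theorem 2 of \cite{fz2}, which describes the surfaces $g\colon N^4\to\R^6$, analyticity {\em cannot} be dropped.

\sect{\S 2. The gluing of cylinders}

This section proves Theorem \ref{glue}. We pull back to $M$ the area form of a complex line in the rulings, and show that the Wirtinger inequality for this form, which is an equality on the cylindrical piece, is an equality everywhere.

We start with a standard way of recognizing cylinders.

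\begin{lemma}\label{split}
Let $\U\subset M$ be open and connected, and let $P\subset\R^{2n+p}$ be a subspace of dimension $2k$ that is the image under $f_*$ of a complex subspace of $T_xM$ for each $x\in\U$. Suppose that the vector fields $X_v$ defined by $f_*X_v=v$, $v\in P$, are complete on $\U$. Then $f$ is a $\C^k$-cylinder on $\U$.
\end{lemma}

\begin{proof}
The fields $X_v$ are parallel. Hence $J$ induces a constant complex structure on $P$, and their time one maps $\Phi_v$ give an action of $P$ on $\U$ by holomorphic isometries, with $f\circ\Phi_v=f+v$. The $P$-component of $f$ is an equivariant submersion $\U\to P$. Its zero set $N$ is orthogonal to the fields $X_v$, so it is a complex submanifold. The map $(x,v)\mapsto\Phi_v(x)$ from $N\times P$ to $\U$ is the required splitting.
\end{proof}

The next two results are intrinsic. Let $M$ be a connected K\"ahler manifold with K\"ahler form $\omega$, and let $\sigma$ be a smooth {\em closed} real $2$-form on $M$ such that:
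\begin{itemize}
\item[(A)] at each point, $\sigma=\theta_1\wedge\theta_2$ for some covectors with $|\theta_1|,|\theta_2|\leq1$;
\item[(B)] some nonempty open subset is a K\"ahler product $\U=U\times\C$, on which $\sigma$ is the area form of the factor $\C$.
\end{itemize}
We write $\nabla'$ for the gradient along the factor $\C$ of $\U$.

Using a coframe in which $\omega=i\sum\varphi_j\wedge\overline\varphi_j$, we identify a real $(1,1)$-form $i\sum b_{jk}\varphi_j\wedge\overline\varphi_k$ with the Hermitian matrix $b=(b_{jk})$. Let $a$ be the $(1,1)$-part of $\sigma$, and set
$$\kappa=\tr a,\qquad \Psi=(1-\kappa)I+a.$$
In a suitable orthonormal basis $\{e_j,Je_j\}$, the eigenvalues of $a$ are $a_j=\sigma(e_j,Je_j)$. Given signs $\epsilon_j=\pm1$, let $J'$ be the isometry that equals $\epsilon_jJ$ on the span of $e_j$ and $Je_j$. Identifying covectors with vectors, we have $\sum\epsilon_ja_j=\la J'\theta_1,\theta_2\ra\leq1$. Thus $\sum|a_j|\leq1$, and in particular $\kappa-2a_j\leq1$. It follows that
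\begin{equation}\label{point}
\kappa=\la J\theta_1,\theta_2\ra\leq1,\qquad (1-\kappa)I+2a\geq0,\qquad 0\leq\Psi\leq3I.
\end{equation}

For a real function $w$, put $b=i\partial\overline\partial w$ and
$$\Box w=\tr b,\qquad Lw=\tr(\Psi b).$$
Then $\Box$ is half the Laplacian of $M$. On $\U$ we have $\kappa=1$, and $L$ is half the Laplacian of the factor $\C$. Like Siu's $\partial\overline\partial$-Bochner formula \cite{siu}, the following estimate comes from Stokes' theorem and does not involve the curvature of $M$.

\begin{lemma}\label{integral}
Assume that $n\geq3$. Every real $w\in C_c^\infty(M)$ satisfies
\begin{equation}\label{hess}
\int_M\tr b^2=\int_M(\Box w)^2
\end{equation}
and
\begin{equation}\label{main}
\int_M(1-\kappa)(\Box w)^2+\int_\U|\nabla'w|^2\ \leq\ 2\int_M(\Box w-w)\,Lw.
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega_m=\omega^m/m!$, so that $\omega_n$ is the volume form, and let $t=\tr b$. Only the $(1,1)$-part of $\sigma$ contributes to the products below. Diagonalizing $b$, we find
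\begin{align}
b\wedge(\omega_{n-1}-\sigma\wedge\omega_{n-2})&=\big((1-\kappa)t+\tr ab\big)\,\omega_n=(Lw)\,\omega_n,\label{w1}\\
b\wedge b\wedge\omega_{n-2}&=(t^2-\tr b^2)\,\omega_n,\label{w2}\\
b\wedge b\wedge\sigma\wedge\omega_{n-3}&=\big(\kappa(t^2-\tr b^2)-2t\tr ab+2\tr ab^2\big)\,\omega_n.\label{w3}
\end{align}
For instance, if $b$ has eigenvalues $b_j$, the coefficient in (\ref{w3}) is the sum of $a_{jj}b_kb_l$ over all ordered triples of distinct indices. Since $b=d(i\overline\partial w)$, and $\omega$ and $\sigma$ are closed, all three expressions have integral zero. For (\ref{w2}) this is (\ref{hess}).

By (\ref{w1}) applied to $w^2$, we have $\int_ML(w^2)=0$. Now
$$L(w^2)=2wLw+2\tr\big(\Psi\cdot i\partial w\wedge\overline\partial w\big).$$
The last term is nonnegative by (\ref{point}), and on $\U$ it equals $|\nabla'w|^2$. Hence
\begin{equation}\label{first}
-2\int_MwLw\geq\int_\U|\nabla'w|^2.
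\end{equation}
Next, (\ref{w2}) and (\ref{w3}) give
$$2\int_Mt\tr ab=\int_M\Big((\kappa-1)(t^2-\tr b^2)+2\tr ab^2\Big).$$
Adding $2\int_M(1-\kappa)t^2$ to both sides and using (\ref{point}), we obtain
\begin{equation}\label{second}
2\int_Mt\,Lw=\int_M(1-\kappa)t^2+\int_M\tr\Big(\big((1-\kappa)I+2a\big)b^2\Big)\geq\int_M(1-\kappa)t^2.
\end{equation}
The sum of (\ref{first}) and (\ref{second}) is (\ref{main}).
\end{proof}

\begin{prop}\label{kappa}
If $M$ is complete and the closed form $\sigma$ satisfies {\rm (A)} and {\rm (B)}, then $\kappa=1$ on all of $M$.
\end{prop}

\begin{proof}
Replacing $M$ by $M\times\C^2$, we may assume that $n\geq3$. On a complete Riemannian manifold, the Laplacian is essentially self-adjoint on $C_c^\infty$ and its heat semigroup preserves nonnegative functions (see \cite{s}). So, for $\phi\in C_c^\infty(M)$, the function
$$w=(1-\Box)^{-1}\phi=\int_0^\infty e^{-t}e^{t\Box}\phi\,dt$$
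is a smooth solution of $w-\Box w=\phi$, and there are $w_m\in C_c^\infty(M)$ with $w_m\to w$ and $\Box w_m\to\Box w$ in $L^2$. If $\phi\geq0$ then $w\geq0$. If moreover $\phi\not\equiv0$, then $w>0$ everywhere, by the strong maximum principle.

Apply (\ref{hess}) and the identity $\int|\nabla u|^2=-2\int u\Box u$ to the differences $u=w_m-w_l$. We see that $i\partial\overline\partial w_m$ and $\nabla w_m$ converge in $L^2$, necessarily to $i\partial\overline\partial w$ and $\nabla w$. Since $\Psi$ and $\kappa$ are bounded, (\ref{main}) holds for $w$, and all its terms are finite.

Suppose now that $\phi$ is supported in $\U$. Integrating by parts along $\C$, the right hand side of (\ref{main}) becomes
$$-2\int_\U\phi\,Lw=\int_\U\la\nabla'\phi,\nabla'w\ra\leq\frac14\int_\U|\nabla'\phi|^2+\int_\U|\nabla'w|^2.$$
Since $\kappa=1$ on $\U$ and $\Box w=w$ outside $\U$, we conclude that
\begin{equation}\label{cap}
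\int_M(1-\kappa)\big((1-\Box)^{-1}\phi\big)^2\leq\frac14\int_\U|\nabla'\phi|^2\qquad\mbox{for all }\phi\in C_c^\infty(\U).
\end{equation}

It remains to use that $\C$ is parabolic. Fix $0\leq\psi\in C_c^\infty(U)$ with $\psi\not\equiv0$, and a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $j\geq1$ and $(y,z)\in U\times\C$, set
$$\phi_j(y,z)=\psi(y)\,\chi(j^{-1}\log|z|).$$
Then $\phi_j\in C_c^\infty(\U)$ and $\int_\U|\nabla'\phi_j|^2=c/j$, with $c$ independent of $j$. All the $\phi_j$ equal $\psi(y)$ for $|z|\leq1$. So there is $\phi_0\in C_c^\infty(\U)$, not identically zero, with $0\leq\phi_0\leq\phi_j$ for all $j$. Hence $(1-\Box)^{-1}\phi_j\geq(1-\Box)^{-1}\phi_0>0$, and (\ref{cap}) gives
$$\int_M(1-\kappa)\big((1-\Box)^{-1}\phi_0\big)^2\leq\frac{c}{4j}\qquad\mbox{for all }j.$$
As $\kappa\leq1$, this forces $\kappa\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
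Let $P\cong\C^k$ be the factor of $\R^{2n+p}$ given by the splitting on the open subset. Take a unit vector $v_1\in P$, and set $v_2=iv_1$ and $u_j=\la f,v_j\ra$. Since $f_*\nabla u_j$ is the tangent part of $v_j$, we have $|\nabla u_j|\leq1$. Thus $\sigma=du_1\wedge du_2$ satisfies (A) and (B). By Proposition \ref{kappa} and (\ref{point}),
$$\la J\nabla u_1,\nabla u_2\ra=1\quad\mbox{on }M.$$
Therefore $\nabla u_2=J\nabla u_1$ and both have length one, so that $f_*\nabla u_j=v_j$ everywhere. As $v_1$ was arbitrary, $P$ is the image of a complex subspace of every tangent space. The fields $X_v$ have constant length on the complete manifold $M$, so they are complete. Now Lemma \ref{split} applies with $\U=M$.
\end{proof}

\sect{\S 3. Complete leaves of complex relative nullity}

We now look for an open set on which $f$ is a cylinder. The results of \cite{fz2} concern the set where $\dim\Delta$ is smallest. For a smooth immersion that set might miss the points where $h$ is large, so we work on a different one. The pointwise algebra comes from \cite{fhz} and \cite{fz2}. Proposition \ref{twist} extends Theorem 7 and Corollary 8 of \cite{fz2}, which in turn adapt an argument of Wu and Zheng \cite{wz}. We include all the proofs.

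Fix $x\in M$, and extend $\alpha$ and the inner product complex bilinearly. Let $V$ be the space of $(1,0)$-vectors at $x$, and put $H=\alpha|_{V\times\overline V}$ and $S=\alpha|_{V\times V}$. The span $\im H$ of the values of $H$ is the complexification of the real space that defines $h(x)$. In particular, $\im H\cap(\im H)^\perp=0$. Set
$$K=\{X\in V:H(X,\overline V)=0\},\qquad V_0=K\cap\ker S=V\cap(D_x\otimes\C),$$
so that $r(x)=\dim V/V_0$. The curvature tensor of a K\"ahler manifold vanishes on $V\times V$. By the Gauss equation, this means that
\begin{equation}\label{gauss}
\la\alpha(X,E),\alpha(Y,F)\ra=\la\alpha(Y,E),\alpha(X,F)\ra,\qquad X,Y\in V,\ \ E,F\in T_xM\otimes\C.
\end{equation}
Taking $X\in K$, $E\in V$ and $F\in\overline V$, we get
\begin{equation}\label{perp}
S(K,V)\subset(\im H)^\perp.
\end{equation}
Let $\{e_j\}$ be a unitary basis of $V$, and let $\xi=\sum H(e_j,\overline e_j)=\frac12\tr\alpha$. By (\ref{gauss}), the Hermitian form $q(X,Y)=\la H(X,\overline Y),\xi\ra$ satisfies $q(X,X)=\sum|H(X,\overline e_j)|^2$. So $q$ is nonnegative and its kernel is $K$. This shows, in particular, that $\xi=0$ if and only if $h(x)=0$.

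\begin{lemma}\label{alg}
We always have $\dim V/K\leq h(x)$. If $h(x)\geq p-1$, then $r(x)\leq p$, $\dim K/V_0\leq1$, and $S(Z,Z)\neq0$ for every $Z\in K\setminus V_0$.
\end{lemma}

\begin{proof}
Choose $Y\in V$ such that $H_Y=H(\cdot,\overline Y)$ has maximal rank, and let $X\in\ker H_Y$. For real $t\neq0$ we have $H(X,\overline X)=t^{-1}H_{Y+tX}(X)$. By maximality, the image of $H_{Y+tX}$ tends to that of $H_Y$ as $t\to0$. Hence the real vector $H(X,\overline X)$ equals $H(X',\overline Y)$ for some $X'\in V$, and (\ref{gauss}) gives
$$|H(X,\overline X)|^2=\la H(X,\overline X),H(X',\overline Y)\ra=\la H(X',\overline X),H(X,\overline Y)\ra=0.$$
So $q(X,X)=0$. Thus $\ker H_Y\subset K$, which proves the first assertion.

Let $h(x)\geq p-1$. If $K=V_0$ we are done, so take any $Z\in K\setminus V_0$. By (\ref{perp}), $h(x)=p-1$ and $S(Z,V)=(\im H)^\perp=\C\eta$, with $\eta$ a real unit vector. Pick $Y\in V$ with $S(Z,Y)=\eta$. Then (\ref{gauss}) gives
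$$1=\la S(Z,Y),S(Y,Z)\ra=\la S(Y,Y),S(Z,Z)\ra,$$
and so $S(Z,Z)\neq0$. Therefore the complex quadratic form $\la S(Z,Z),\eta\ra$ on $K/V_0$ has no nontrivial zeros. This forces $\dim K/V_0=1$, and $r(x)\leq h(x)+1=p$.
\end{proof}

We call an endomorphism $C$ of $T_xM$ {\em admissible} if its image lies in $D_x^\perp$ and both $\alpha(CX,Y)$ and $\alpha(JCX,Y)$ are symmetric in $X,Y$.

\begin{lemma}\label{trace}
If $C$ is admissible, then $\tr C^2+\tr(JC)^2\geq0$. If equality holds, then $CJ=JC$ and $C(V)\subset K$.
\end{lemma}

\begin{proof}
Write $C=A+B$, where $A$ commutes and $B$ anticommutes with $J$. Then $C^2+(JC)^2=2BA+2B^2$, and $\tr BA=0$ because $BA$ anticommutes with $J$. Let $\pi=\frac12(I-iJ)$ be the projection onto $V$. Under the real isomorphism $\pi\colon T_xM\to V$, the map $B$ corresponds to the antilinear map $\beta X=B\overline X$. Thus
$$\tr C^2+\tr(JC)^2=2\tr_\R\beta^2.$$
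The operator $\pi C$ is symmetric with respect to $\alpha$, and for $X\in V$ we have $\pi CX=AX$ and $\pi C\overline X=\beta X$. Hence
\begin{equation}\label{sym}
H(AX,\overline Y)=S(X,\beta Y),\qquad H(\beta X,\overline Y)=H(\beta Y,\overline X),\qquad X,Y\in V.
\end{equation}

We claim that $\beta(V)\cap K=0$. Indeed, if $\beta Y\in K$, the first identity and (\ref{perp}) put $S(V,\beta Y)$ in $\im H\cap(\im H)^\perp=0$. So $\beta Y\in V_0$. But $\beta Y\in D_x^\perp\otimes\C$, and the claim follows.

The second identity shows that $\beta(K)\subset K$, and so $\beta(K)=0$. It also shows that the map induced by $\beta$ on $V/K$ is symmetric for the inner product $\operatorname{Re}q$. Therefore $\tr_\R\beta^2\geq0$, with equality only if $\beta(V)\subset K$. In that case $\beta=0$ by the claim. Then $C=A$, and $A(V)\subset K$ by (\ref{sym}).
\end{proof}

From now on $M$ is complete. Fix an integer $k\geq0$ such that $M_k=\{x:h(x)\geq k\}$ is nonempty, and define
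$$r_k=\max_{x\in M_k}r(x),\qquad G_k=\{x\in M_k:r(x)=r_k\}.$$
Both $h(x)$ and $r(x)$ are lower semicontinuous, so $G_k$ is open, and $D$ is a smooth distribution on it. Its {\em splitting tensor} is given by $C_TX=-(\nabla_XT)_{D^\perp}$, for $T\in D$ and $X\in TM$. Clearly $C_{JT}=JC_T$. Since $(\nabla_X\alpha)(Y,T)=\alpha(C_TX,Y)$, the Codazzi equation says that each $C_T$ is admissible. If $X\in D$, it follows that $C_TX$ and $JC_TX$ lie in $\Delta$, so that $C_TX\in D\cap D^\perp=0$. Thus $D$ is a totally geodesic foliation of $G_k$.

Let $x\in G_k$, $T\in D_x$ and $\gamma(t)=\exp_x(tT)$. As long as $\gamma$ stays in $G_k$, it lies in a leaf. There $f\circ\gamma$ is a straight line, and parallel vector fields along $\gamma$ are constant in $\R^{2n+p}$. So the tangent space, the normal space, $J$ and $D$ are all constant along $\gamma$, and we may view the second fundamental form $\alpha_t$ at $\gamma(t)$ as a bilinear map $T_xM\times T_xM\to T_x^\perp M$.

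\begin{lemma}\label{leaves}
The geodesic $\gamma$ never leaves $G_k$. For every $t\in\R$, the map $E_t=I-tC_T$ is invertible and
\begin{equation}\label{transport}
\alpha_t(E_tX,Y)=\alpha_0(X,Y),\qquad X,Y\in T_xM.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\gamma([0,t_0))\subset G_k$. By continuity, the above identification of tangent and normal spaces extends to $t=t_0$, and it still preserves $J$. Extend $T$ to a local section of $D$ and put $F_t(y)=\exp_y(tT_y)$.

Fix $0\leq t<t_0$. For $y$ near $x$, the geodesic $s\mapsto F_s(y)$, $0\leq s\leq t$, stays in $G_k$. Hence $f(F_t(y))=f(y)+tf_*T_y$, and the normal spaces at $y$ and $F_t(y)$ agree. The first fact gives $dF_t(X)=X+t\nabla_XT$, which equals $E_tX$ modulo $D$. By the second, if $\eta$ is a normal field near $\gamma(t)$, then $\eta\circ F_t$ is a normal field near $x$. Differentiating it in the direction $X$ and taking the inner product with $Y$, we get (\ref{transport}). By continuity, (\ref{transport}) also holds for $t=t_0$.

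From (\ref{transport}) and the symmetry of $\alpha_0(JC_TX,Y)$ we obtain, for $0\leq t\leq t_0$,
\begin{equation}\label{levi}
\begin{split}
\alpha_t(E_tX,JE_tY)-\alpha_t(JE_tX,E_tY)&=\alpha_0(X,JE_tY)-\alpha_0(JE_tX,Y)\\
&=\alpha_0(X,JY)-\alpha_0(JX,Y).
\end{split}
\end{equation}
At any point, the vectors $\alpha(X,JY)-\alpha(JX,Y)$ span the space that defines $h$. So (\ref{levi}) gives $h(\gamma(t_0))\geq h(x)\geq k$. Moreover, (\ref{transport}) shows that $\Delta_{\gamma(t_0)}\subset\Delta_x$, whence $r(\gamma(t_0))\geq r_k$. Therefore $\gamma(t_0)\in G_k$. Since $G_k$ is open and $T$ may be replaced by $-T$, the whole geodesic lies in $G_k$, and (\ref{transport}) and (\ref{levi}) hold for all $t$.

Finally, let $E_tX=0$. Then $X\in\Delta_x$ by (\ref{transport}), and so $JX\in\Delta_x$ by (\ref{levi}). Thus $X\in D_x$, while $X=tC_TX\in D_x^\perp$. Hence $X=0$.
\end{proof}

\begin{prop}\label{twist}
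For $x\in G_k$ and $T\in D_x$, the operator $C=C_T$ is nilpotent, commutes with $J$, and satisfies $C(V)\subset K$.
\end{prop}

\begin{proof}
For $\lambda=s+it\in\C$, let
$$E(\lambda)=I-C_{sT+tJT}=I-sC-tJC,\qquad\delta(\lambda)=\det E(\lambda).$$
By Lemma \ref{leaves}, $\delta$ is a positive polynomial in $(s,t)$, with $\delta(0)=1$. Let $\tilde\alpha$ be the second fundamental form at $\exp_x(sT+tJT)$, and write $E=E(\lambda)$ and $\tilde C=CE^{-1}$. By (\ref{transport}),
$$\tilde\alpha(EX,\tilde CEY)=\alpha(X,CY),\qquad\tilde\alpha(EX,J\tilde CEY)=\alpha(X,JCY).$$
So $\tilde C$ is admissible at that point, and Lemma \ref{trace} gives
\begin{equation}\label{super}
(\partial_s^2+\partial_t^2)\log\delta=-\tr\tilde C^2-\tr(J\tilde C)^2\leq0.
\end{equation}
Hence the mean of $\log\delta$ over each circle $|\lambda|=R$ is at most $0$.

Let $d$ be the degree of $\delta$. Then $e^{id\theta}\delta(Re^{i\theta})=Q_R(e^{i\theta})$ for a complex polynomial $Q_R$ of degree at most $2d$. By Jensen's formula, each coefficient of such a polynomial is bounded by $2^{2d}$ times the exponential of the mean of $\log|Q_R|$ over the unit circle. So the coefficients are bounded independently of $R$. The polynomial $\delta$ is therefore bounded, and $\delta\equiv1$.

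In particular $\det(I-sC)\equiv1$, so $C$ is nilpotent. Also, (\ref{super}) is an equality at $\lambda=0$, and Lemma \ref{trace} gives the remaining assertions.
\end{proof}

\begin{lemma}\label{global}
If the splitting tensor vanishes on $G_k$, then $f$ is a $\C^{n-r_k}$-cylinder.
\end{lemma}

\begin{proof}
Since $D\subset\Delta$, the hypothesis says that $f_*D$ is a constant subspace $P$ on each component $\U$ of $G_k$. The integral curves of the fields $X_v$, $v\in P$, are geodesics tangent to $D$, so these fields are complete on $\U$ by Lemma \ref{leaves}. By Lemma \ref{split}, $f$ is a $\C^{n-r_k}$-cylinder on $\U$. Now apply Theorem \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cod2} and \ref{codp}]
Since $h\geq1$ where the mean curvature is nonzero, it suffices to prove Theorem \ref{codp}. Take $k=p-1$. Then $r_k\leq p$ by Lemma \ref{alg}, and by Lemma \ref{global} we only have to show that $C=C_T$ vanishes for all $x\in G_k$ and $T\in D_x$.

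By Proposition \ref{twist}, $C(V)$ lies in $K\cap(D_x^\perp\otimes\C)\cong K/V_0$. If this space is zero, we are done. Otherwise, by Lemma \ref{alg}, it is spanned by a vector $Z$ with $S(Z,Z)\neq0$. Since $C$ is nilpotent, $CZ=0$. So $S(CX,Z)=S(X,CZ)=0$ for every $X\in V$. As $CX$ is a multiple of $Z$, we get $CX=0$. Since $C$ is real, $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Take $k=0$, so that $r_k=r$. Again we must show that $C=C_T$ vanishes for all $x\in G_0$ and all unit $T\in D_x$. In case $(a)$, $C$ vanishes on $D_x$ and restricts to a nilpotent complex linear map of $D_x^\perp$. This space has complex dimension at most one, so $C=0$.

In case $(b)$, by (\ref{transport}) and Proposition \ref{twist},
$$\alpha_t(X,Y)=\sum_{j\geq0}t^j\alpha_0(C^jX,Y)$$
is a polynomial in $t$. The terms with $j\geq1$ vanish on $V\times\overline V$, because $C(V)\subset K$, and so they are traceless. The Gauss equation then gives
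$$\scal(\gamma(t))=|\tr\alpha_0|^2-|\alpha_t|^2.$$
Suppose that $C\neq0$. Its image is a nonzero complex subspace of $D_x^\perp$, so it is not contained in $\Delta_x$. Thus $\alpha_t$ is not constant, and $\scal(\gamma(t))\leq-ct^2$ for some $c>0$ and all large $t$. But $\rho(\gamma(t))/t\to1$, since $f\circ\gamma$ is a straight line. This contradicts $(b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hol}]
We argue as in \cite{fhz}. By the Gauss equation, the hypothesis means that $|S(X,X)|\leq|H(X,\overline X)|$ for all $X\in V$. Replacing $X$ by $Z+tX$, with $Z\in K$ and $t\in\R$, we get
$$|S(Z,Z)+2tS(Z,X)+t^2S(X,X)|\leq t^2|H(X,\overline X)|.$$
Letting $t\to0$ shows that $S(Z,X)=0$. So $K=V_0$ at every point. Hence $r\leq p$ by Lemma \ref{alg}, and the splitting tensor vanishes on $G_0$ by Proposition \ref{twist}. Now apply Lemma \ref{global}.
\end{proof}

\sect{\S 4. Sharpness, and real K\"ahler surfaces in $\R^6$}

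We close with examples showing the limits of the above results.

\begin{rmrk}\label{sharp}
Let $n>p\geq2$ and $m=n-p+2$. The product of $p-2$ round spheres $S^2\subset\R^3$ with the graph of $z_1^2+\dots+z_m^2$ in $\C^{m+1}$ is a complete real K\"ahler submanifold of codimension $p$. It has $h=p-2$ and $\Delta=0$ everywhere. So the bound $p-1$ in Theorem \ref{codp} is optimal, and for $p\geq3$ non-minimality alone does not produce a cylinder. The product of $p$ spheres with $\C^{n-p}$ shows that the dimension $2p$ is optimal too.
\end{rmrk}

\begin{rmrk}\label{quad}
Consider the graph of $F=z_1z_2+z_1^2z_3$ in $\C^4$. Its relative nullity is the complex line spanned by $(0,-2z_1,1,-z_1^2)$, so it has rank two and is not a cylinder. The Hessian of $F$ grows linearly in $|z|$, and $|z|$ is at most the intrinsic distance $\rho$ to the origin. Hence $\scal=-|\alpha|^2\geq-c(1+\rho^2)$. Thus Theorem \ref{rank} fails if $(a)$ is relaxed to $r\leq2$, or if $(b)$ is relaxed to a quadratic lower bound.
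\end{rmrk}

\begin{rmrk}\label{real}
Theorem \ref{glue} needs the rulings to be complex. Let $\Sigma\subset\R^3$ be the graph $y_3=\varphi(y_1,y_2)$ of a nonzero smooth function with compact support in $\{y_1<-2\}$. It contains a half-plane, and it has points of positive curvature. So $\Sigma\times\Sigma\subset\R^6$ contains an open cylinder whose rulings are complete totally real planes, although $\Delta=0$ at some points.
\end{rmrk}

\begin{rmrk}\label{surface}
Theorem 2 of \cite{fz2} asserts, among other things, the following. If $f\colon M^4\to\R^6$ is a complete analytic non-minimal real K\"ahler submanifold that is neither a product of two surfaces in $\R^3$ nor a cylinder over a surface in $\R^4$, then $M^4=N^2\times\C$ intrinsically. This is false for smooth immersions. We show it by bending along a flat region; for the role of such regions in immersions of products, see \cite{am}.

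Take $\Sigma$ as in Remark \ref{real} and $M=S^2\times\Sigma\subset\R^3\times\R^3$, with $S^2$ the unit sphere and coordinates $(x,y)$. Put $s=(x_1+y_1)/\sqrt2$ and $t=(x_1-y_1)/\sqrt2$. Let $c=(c_1,c_2)$ be a smooth unit speed plane curve with $c(s)=(s,0)$ for $s\leq0$ and $c''(s)\neq0$ for $s>0$. Define
$$f=\big(c_1(s),\ c_2(s)+y_3,\ t,\ x_2,\ x_3,\ y_2\big)\colon M\to\R^6.$$
Over the support of $\varphi$ we have $s<0$. Hence $c_2'(s)\,dy_3=0$ on $M$, and $f$ is isometric. It is nowhere minimal, since the Ricci curvature is positive along $S^2$.

As $\Sigma$ is not flat, the only proper nonzero parallel distributions of $M$ are $TS^2$ and $T\Sigma$. So $M$ has no flat factor, and $f$ is not a cylinder. For $X\in TS^2$ and $Y\in T\Sigma$ we have $|\alpha(X,Y)|=|c''(s)|\,|ds(X)\,ds(Y)|$, which does not vanish identically. So $f$ is not a product of two surfaces either.
\end{rmrk}

\end{document}
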